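# Subgraph densities in minor-closed classes: existence, computability and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every proper minor-closed class $\mathcal G$ and every $H\in\mathcal G$, we prove that the maximum number of copies of $H$ in a graph from $\mathcal G$ with at most $n$ vertices is $(c+o(1))n^k$, and that $c$ can be computed to any precision. Previously only the exponent was known in general. An exact general solution is impossible: on every surface it is undecidable whether $c$ equals a given rational, even for 4-connected planar $H$. Finally, asymptotic homomorphism inequalities in $\mathcal G$ are decidable if and only if $\mathcal G$ excludes a star forest.

## 1. Introduction

Graphs are finite and simple, and $|G|$ is the number of vertices. Classes are closed under isomorphism and contain arbitrarily large graphs. A class is *hereditary* if it is closed under induced subgraphs. Let $\operatorname{ex}(n,H,\mathcal G)$ be the maximum number of copies of $H$ in a graph from $\mathcal G$ with at most $n$ vertices.

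### Previous results

The order of magnitude is understood. Extending work of Wormald and Eppstein, Huynh, Joret and Wood [13] proved that $\operatorname{ex}(n,H,\mathcal G)=\Theta(n^k)$, with an explicit integer $k$, for graphs on a fixed surface. Liu [15] extended this to all hereditary classes of bounded expansion.

Asymptotic formulas have been found one family at a time. In planar graphs these include:

- triangles and 4-cycles (Hakimi and Schmeichel [10]);
- complete bipartite graphs (Alon and Caro [1]);
- various edge blow-ups (Cox and Martin [4]);
- even cycles (Lv et al. [17]);
- paths of odd order and odd cycles (Liu and Wu [16]).

For $H=K_2$ and any proper minor-closed class, Kapadia and Norin [14] proved that the extremal function is eventually linear plus periodic. For general $H$, to our knowledge, even the existence of $\lim \operatorname{ex}(n,H,\mathcal G)/n^k$ was unknown, already for planar graphs.

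Huynh, Joret and Wood [13, §8] also asked for a systematic method of proving homomorphism inequalities in minor-closed classes, and asked in which such classes their validity is decidable. They noted that both questions were open even for forests. For the class of all graphs, see Hatami and Norine [11].

### New results

An *embedding* is an injective homomorphism, and $\operatorname{inj}(H,G)$ counts the embeddings of $H$ in $G$. For $Z\subseteq V(F)$, the *blow-up* $F^{(q)}$ consists of $q$ copies of $F$ glued along $Z$. Call $(F,Z)$ a *template* if all its blow-ups belong to $\mathcal G$.

Let $k(H)$ be the maximum number of components of $F-Z$ over templates in which $F$ has $H$ as a spanning subgraph, or $0$ if there are none. This is Liu's duplication number. Put
$$\rho(H,G)=\operatorname{inj}(H,G)/|G|^{k(H)}.$$

**Theorem 1.** Let $\mathcal G$ be a hereditary class of $K_t$-minor-free graphs, let $H$ be a subgraph of a member of $\mathcal G$, and let $k=k(H)$. There is $c=c(H,\mathcal G)>0$ such that
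$$\operatorname{ex}(n,H,\mathcal G)=(c+o(1))\,n^k .$$
If $k\ge1$, then for every $\varepsilon>0$ the blow-ups of a single template achieve the constant $c-\varepsilon$.

If $\mathcal G$ is minor-closed, the $o(1)$ term is $O((\log n)^{-1/(3t)})$, and an algorithm depending only on $\mathcal G$ computes $c$ from $H$ to any prescribed precision.

The hereditary case includes all generalised planar Turán numbers. The theorem fails in Liu's generality: in the class of subgraphs of a sequence of cubic graphs with sufficiently fast-growing girth, $\operatorname{ex}(n,K_2,\mathcal G)/n$ oscillates between $1$ and $3/2$.

Theorem 1 follows from a result controlling all densities at once.

**Theorem 2 (rescaling).** Let $\mathcal G$ be a hereditary class of $K_t$-minor-free graphs, let $h\ge1$ and $0<\varepsilon<1/2$. There is $n_0$ with the following property. For every $G\in\mathcal G$ with $|G|\ge n_0$ and every $m\ge n_0$, there is a template $(G',Z)$ with $|G'|=m$ and $|Z|\le n_0$ such that, whenever $|H|\le h$:

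1. $|\rho(H,G')-\rho(H,G)|\le\varepsilon$;
2. at most $\varepsilon m^{k(H)}$ embeddings of $H$ in $G'$ meet fewer than $k(H)$ components of $G'-Z$.

If $\mathcal G$ is minor-closed, one can take $n_0=\lceil\exp(C\varepsilon^{-3t})\rceil$, with $C$ computable from $h$.

The next theorem shows that approximation cannot be replaced by exact determination.

**Theorem 3.**

(a) Let $\mathcal G$ be the class of graphs on any fixed surface. Given a 4-connected planar graph $H$ and a rational $q$, it is undecidable whether $c(H,\mathcal G)=q$.

(b) For the class $\mathcal P$ of planar graphs, there is a 4-connected $H\in\mathcal P$ with $\operatorname{ex}(n,H,\mathcal P)\sim cn$ and $cn-\operatorname{ex}(n,H,\mathcal P)\to\infty$. In particular, this extremal function is not eventually a quasi-polynomial.

The number $\hom(H,G)$ is the sum of $\operatorname{inj}(H',G)$ over the loopless quotients $H'$ of $H$. Its growth exponent is therefore $\kappa(H)=\max k(H')$. An *asymptotic homomorphism inequality* is a statement
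$$\Phi\left(\frac{\hom(H_1,G)}{|G|^{\kappa(H_1)}},\dots,\frac{\hom(H_r,G)}{|G|^{\kappa(H_r)}}\right)\ge-o(1)\qquad(G\in\mathcal G,\ |G|\to\infty),$$
where $\Phi$ is a rational polynomial.

In a proper minor-closed class, Theorem 2 lets us compute the limit inferior of the left side to any precision by inspecting graphs of one sufficiently large order. So every such inequality that holds with positive slack can be verified systematically. Without slack, there is a dichotomy. A *star forest* is a disjoint union of stars.

**Theorem 4.** In a proper minor-closed class $\mathcal G$, validity of asymptotic homomorphism inequalities is decidable if and only if some star forest is not in $\mathcal G$.

If $\mathcal G$ contains all star forests, undecidability holds already for linear $\Phi$. It also holds for the validity of $\sum a_i\hom(H_i,G)\ge0$ for all $G\in\mathcal G$.

In particular, the decidability question of [13] has a negative answer for forests and for every surface.

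**Related ideas.** Lemma 5 is a variant of the usual pumping argument for bounded treedepth; see [20] for limits of such graphs. Csóka [5] used Wang tiles to prove undecidability for prescribed neighbourhoods in sparse graph limits. In Theorem 3 nothing is prescribed, and the tiling must emerge from maximising one subgraph count. Debus and Schabert [6] proved that nonnegativity of symmetric functions is undecidable. Section 4 needs a homogeneous variant, which we prove directly.

## 2. Existence and computability

We use three known results.

- **(F1)** For each $t$ there is $c_t$ such that, for every $K_t$-minor-free $G$ and integer $a\ge1$, there is a random set $X\subseteq V(G)$ with $\Pr(v\in X)\le1/a$ for all $v$, and with $G-X$ always of treedepth at most $c_ta^{t-1}$. See [12], which builds on Dvořák and Sereni [8], among others.
- **(F2)** A minor-closed class has finitely many excluded minors [21].
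- **(F3)** Graphs of bounded treedepth are well-quasi-ordered by the induced subgraph relation [7].

### 2.1 Unfoldings

Let $G\in\mathcal G$ have treedepth at most $d$. Thus there is a rooted tree $T$ of height at most $d$, whose non-root nodes are the vertices of $G$, such that each edge of $G$ joins a vertex to one of its ancestors. Write $T_v$ for the subtree at $v$.

Suppose each vertex is marked *common* or *rare*. An *unfolding* is a rooted tree $T'$ with a map $\pi:T'\to T$ preserving the root and parents, such that no two siblings have the same rare image. Nodes inherit the marks of their images. The unfolding defines a graph on its non-root nodes: $xy$ is an edge when one is an ancestor of the other and $\pi(x)\pi(y)\in E(G)$. We also call this graph an unfolding.

**Lemma 5.** The marks can be chosen so that every unfolding is in $\mathcal G$ and each node has at most $r=r(\mathcal G,d)$ rare children. If $\mathcal G$ is minor-closed, then $r=2^{O(d^2)}$.

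*Proof.* There is $s\ge1$ with the following property.

$(*)$ Suppose $F\notin\mathcal G$ has treedepth at most $d$, and $A\subseteq V(F)$ has size at most $d$. Then there are at most $s$ disjoint connected sets in $F-A$ such that contracting them, and deleting all other vertices outside $A$, gives a graph not in $\mathcal G$.

For a general hereditary class we allow only singleton sets, and $(*)$ follows from (F3).

For a minor-closed class, take a model of an excluded minor $M$ and consider the components of its branch sets after deleting $A$. Keep:

- the branch sets disjoint from $A$;
- at most $2|E(M)|$ components containing the ends of edges representing $E(M)$;
- at most $d$ components that connect the vertices of $A$ within their branch sets.

By (F2), this gives $s=d+O(1)$.

Let $A(v)$ be the set of proper non-root ancestors of $v$. A *pattern at $v$* is a graph on $A(v)\cup\{1,\dots,j\}$, with $j\le s$, obtained from $G[A(v)\cup T_v]$ as in $(*)$. Mark $v$ common if each of its patterns occurs at $s$ or more children of its parent. The children of a node have at most $(s+1)2^{(s+d)^2}$ patterns in total. Hence at most $s$ times that many children are rare.

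Every unfolding is an induced subgraph of one built from $T$ by repeatedly duplicating a subtree with a common root, in order of nondecreasing depth. At each duplication, the parent still has intact copies of all its original child subtrees.

Suppose a duplication leaves $\mathcal G$ for the first time. Apply $(*)$, with $A$ the proper non-root ancestors of the new subtree. Each connected set either lies in one child subtree of the parent or has no contact with any of them. At least one lies in the new subtree, so at most $s-1$ old child subtrees are used. The pattern in the new subtree therefore occurs in an unused old one. Moving it there shows that the preceding graph was not in $\mathcal G$, a contradiction. ∎

In any unfolding, let $\operatorname{cl}(S)$ be the smallest set containing $S$ and the root that is closed under taking parents and rare children. The closure of a nonempty set is the union of the closures of its elements. There is a bound $B=B(\mathcal G,d)\ge d+1$ on the size of the closure of one node. For minor-closed classes, $B=2^{O(d^3)}$.

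Given an embedding of $H$, consider its image together with all ancestors of image vertices. The *tips* of the embedding are the common nodes of this set having no common proper descendant in the set.

**Lemma 6.** Let $|H|\le h$. In any unfolding, an embedding of $H$ has at most $k(H)$ tips, and its image lies in their closure. Thus each set is the tip set of at most $(hB)^h$ embeddings.

*Proof.* The subtrees at the tips are disjoint and pairwise nonadjacent, and each meets the image. Let $F$ be induced by the image, and let $Z$ be the part of the image outside these subtrees. Duplicating the subtrees gives further unfoldings, so $(F,Z)$ is a template. This bounds the number of tips by $k(H)$.

An image vertex is reached through rare children from the last common node on its root path, or from the root if there is none. That common node is a tip or an ancestor of a tip. ∎

### 2.2 Rescaling at bounded treedepth

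In this subsection, all implied constants are at most $B^{C_h}$, with $C_h$ computable from $h$.

**Lemma 7.** Let $n=|G|$. Let $L$ be an integer exceeding a suitable such constant, and suppose $n,m\ge L^3$. There is a template $(G',Z)$ with $|G'|=m$ and $|Z|=O(L)$ satisfying both conclusions of Theorem 2 with $\varepsilon=O(1/L)$.

*Proof.* **Construction.** At most $dL$ vertices have $|T_v|>n/L$. Let $Z$ be their closure, so $|Z|=O(L)$. We ignore the root when regarding $Z$ as a set of graph vertices. Call the components of $T-Z$ *branches*. Each has a common root and at most $n/L$ vertices.

List $T-Z$ in depth-first preorder. Cut the list into $J$ intervals of length $L$, leaving fewer than $L$ vertices over. Then $J=(1+O(1/L))n/L$.

For an interval $I$ with first and last vertices $u,v$, put $P(I)=\operatorname{cl}(I)\setminus Z$. Subtrees are intervals in preorder, so
$$\operatorname{cl}(I)\subseteq Z\cup I\cup\operatorname{cl}(u)\cup\operatorname{cl}(v).$$
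Consequently $L\le|P(I)|\le L+2B$.

Choose $M=\lceil m/L\rceil$ intervals $I_1,\dots,I_M$ uniformly and independently. Attach to $Z$ disjoint copies $P_i$ of $P(I_i)$, called *pieces*. Since branches have common roots, the result $G^*$ is an unfolding, as are its blow-ups over $Z$. Also $m\le|G^*|\le m+O(m/L)$.

Fix $H$ and put $k=k(H)$. If $k=0$, Lemma 6 puts all embeddings inside $Z$, so the count is unchanged. Assume $k\ge1$.

**Expectation.** Call an embedding in $G$ *generic* if it has $k$ tips, all in intervals and all in different branches. By Lemma 6, the number of other embeddings is
$$O(Ln^{k-1}+n^k/L)=O(n^k/L).$$

Call an embedding in $G^*$ *generic* if it has $k$ tips, these lie in the copies of $I_i$ for $k$ distinct indices $i$, and they project to different branches. Only $O(m/L)$ vertices lie outside the copies of the intervals. Only $O(mL)$ pairs lie in one piece. Given a vertex of $I_i$ and an index $j\ne i$, the expected number of vertices of $I_j$ in its branch is at most $(n/L)/J=O(1)$. Hence the expected number of nongeneric embeddings in $G^*$ is $O(m^k/L)$.

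Take a generic embedding in $G$ with tips $v_1,\dots,v_k$, and distinct indices $i_1,\dots,i_k$ with $v_j\in I_{i_j}$. Lifting $\operatorname{cl}(v_j)\setminus Z$ to $P_{i_j}$ gives a generic embedding in $G^*$. Each generic embedding in $G^*$ arises exactly once, because projection is an isomorphism on the closure of its tips.

The expected number of lifts of a generic embedding is
$$M(M-1)\cdots(M-k+1)J^{-k}=(1+O(1/L))(m/n)^k.$$
Therefore
$$\mathbb E\operatorname{inj}(H,G^*)=(\rho(H,G)+O(1/L))\,m^k.$$

**Concentration.** An embedding meeting a piece has a tip in that piece. So each piece meets $O(Lm^{k-1})$ embeddings. By the Efron–Stein inequality, the variance of the count is
$$O(ML^2m^{2k-2})=O(m^{2k}/L^2).$$
Chebyshev's and Markov's inequalities give one outcome in which, for all $H$ with $|H|\le h$, both the deviation from the mean and the number of nongeneric embeddings are $O(m^k/L)$.

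Finally, delete the $O(m/L)$ excess vertices from $O(m/L^2)$ pieces. This destroys $O(m^k/L)$ embeddings. Each surviving generic embedding meets at least $k$ components of $G'-Z$. ∎

### 2.3 Proofs of Theorems 2 and 1

Let $G\in\mathcal G$ be arbitrary. By (F1) with $a=2h$, some $G-X$ of bounded treedepth retains at least half the embeddings of $H$. Lemma 6 then bounds $\rho(H,G)$ by a constant depending only on $\mathcal G$ and $h$.

Apply (F1) again, with $a$ a sufficiently large multiple of $1/\varepsilon$. The expectation of
$$\frac{|X|}{|G|}+\sum_{|H|\le h}\frac{\operatorname{inj}(H,G)-\operatorname{inj}(H,G-X)}{|G|^{k(H)}}$$
is $O(1/a)$. So some $G-X$ has at least $|G|/2$ vertices, has treedepth at most $d=O(\varepsilon^{-t})$, and has all the relevant densities within $\varepsilon/2$ of those of $G$.

Apply Lemma 7 to $G-X$ with $L=\lceil B^{C'}/\varepsilon\rceil$, where $C'$ is large in terms of $h$, and take $n_0\ge2L^3$. For a minor-closed class, $L=\exp(O(\varepsilon^{-3t}))$. All constants are computable once $c_t$ and the excluded minors are fixed. This proves Theorem 2.

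Let $a_n=\max\{\rho(H,G):G\in\mathcal G,\ |G|=n\}$. Theorem 2 gives $|a_n-a_m|\le\varepsilon$ for $n,m\ge n_0$. Hence $a_n$ converges. In the minor-closed case it converges effectively, at the stated rate.

If $k\ge1$, the template defining $k$ shows that the limit is positive. Allowing fewer than $n$ vertices changes neither the limit nor the error bound. Dividing by $|\operatorname{Aut}H|$ gives $c$.

An embedding meeting at least $k$ components of $G'-Z$ has at least $q^k$ lifts to $G'^{(q)}$, which has at most $qm$ vertices. With conclusion 2 of Theorem 2, this proves the assertion about blow-ups.

If $k=0$, the densities are integers, and Theorem 2 shows that the maximum count is attained on at most $n_0$ vertices. This proves Theorem 1. ∎

## 3. The leading constant is undecidable

A *Wang tile set* is a nonempty finite set with horizontal and vertical matching relations. Berger [2] proved that it is undecidable whether such a set tiles $\mathbb Z^2$. He also constructed an *aperiodic* set: it tiles $\mathbb Z^2$, but no tiling has a nonzero period.

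From a tile set we construct a graph $H$ and an integer $Q$. Planar graphs will need at least $Q$ vertices per embedding of $H$, and this will be asymptotically attainable exactly when a tiling exists. The copies of $H$ will lie near the points of a lattice, with their displacements encoding tiles. Throughout, $|v|$ is the maximum norm on $\mathbb Z^2$.

### 3.1 Displacements

Replace each tile by nine copies labelled by $\mathbb Z_3^2$, and require the labels to record position modulo 3. This preserves tileability and aperiodicity.

Let $W=\{-2,\dots,2\}^2\setminus\{0\}$, so $|W|=24$. For $w\in W$, call $(i,j)$ *$w$-compatible* if the label of $j$ minus that of $i$ is $w$ modulo 3 and, when $w\in\{\pm e_1,\pm e_2\}$, the tiles match in that direction. Compatible tiles are distinct.

Number the tiles $1,\dots,g$ and put
$$u_i=(4^i,0),\qquad U=\{u_1,\dots,u_g\},\qquad D=4^g,\qquad N=10D,$$
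$$S_w=\{Nw+u_j-u_i:(i,j)\text{ is }w\text{-compatible}\},\qquad S=\bigcup_{w\in W}S_w.$$
Then $S_{-w}=-S_w$. A sum of at most three elements of $U$ determines its multiset of summands.

**Lemma 8.** If $Y\subseteq\mathbb Z^2$ has at least three elements and $Y-Y\subseteq U-U$, there is a unique pair $(z,\sigma)\in\mathbb Z^2\times\{\pm1\}$ with $Y\subseteq z+\sigma U$.

*Proof.* Translate $Y$ so that it contains distinct $a,b\in U$. The only candidates are $U$ and $a+b-U$, and they intersect in $\{a,b\}$.

For another $y\in Y$, write $y-a=p-p'$ and $y-b=r-r'$, with all four terms in $U$. Then $a+p+r'=b+r+p'$, so $a=p'$ or $a=r$. Accordingly $y\in U$ or $y\in a+b-U$.

Finally, $Y$ cannot contain both $p$ and $a+b-r$ with $p,r\in U\setminus\{a,b\}$. Their difference would give $a+b+e'=p+r+e$ with $e,e'\in U$, forcing $a=e=b$. ∎

### 3.2 The graph $H$

**Bricks.** A *type* is a sequence of integers $3\le d_1<\dots<d_{12}$. The *brick* of this type consists of:

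- a cycle, the *ring*, divided into consecutive paths of lengths $d_1,\dots,d_{12}$;
- a *hub* adjacent to the whole ring;
- a *boundary cycle* $b_1\cdots b_{12}$, with $b_i$ adjacent to every vertex of the $i$th path.

This is a triangulated disc, and each face contains a ring vertex. Ring vertices have degree at most 5. All other vertices have degree at least 6.

A brick is 4-connected. Indeed, delete at most three vertices. If the hub survives, each surviving $b_i$ still has a ring neighbour, so the graph is connected. Otherwise, either the boundary is intact and is adjacent to every ring vertex, or at most one ring vertex was deleted, and the remaining ring is connected and adjacent to every surviving $b_i$.

**The frame.** Take the square grid and subdivide each side of each square into three edges. A *cell* is a rectangle of $(2|S|+3)\times3$ squares. The squares at even positions of its middle row are *slots*, indexed by $S\cup\{0\}$. Its other squares are *solid*.

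Fill each solid square with a brick, using a different type for each position in the cell. Bricks are always placed with $b_1$ at the bottom left and the boundary running anticlockwise. Repeat this cell periodically, indexing the cells by $\mathbb Z^2$. The result is the *frame*.

A cell *owns* the frame vertices in its rectangle, except those on its top or right side. Let $b$ be their number.

**Filling slots.** Take the part of the frame formed by the cells $x$ with $|x|\le3N$. Obtain $H$ by filling the following slots, using distinct new types.

- For each $x\in\{0,\dots,6D\}^2$, fill slot $0$ of cell $x$ with a brick of type $\alpha_x$.
- For each $v\in S$, fill slot $v$ of both cell $0$ and cell $v$ with a brick of type $\beta_v$.

Choose all types $\beta_v$ to have the same number $K\ge9bN^2+13$ of interior vertices. This is possible for large $K$. Let $a$ be the total number of interior vertices in the $\alpha$-bricks, and set
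$$Q=bN^2+a+K(2|S|-24).$$

The $\alpha$-bricks keep copies of $H$ apart, while the $\beta$-bricks save vertices when two copies differ by a vector in $S$. The graph $H$ is planar. It is 4-connected because its bricks are, and neighbouring bricks share four vertices. Hence $k(H)=1$ on every surface [9].

**The lower bound.** Given a tiling $\tau$, place translates of $H$ in the frame at $Nx+u_{\tau(x)}$, for $x\in\{1,\dots,\ell\}^2$. These positions are at least $9D$ apart, so no slot receives conflicting bricks. Every ordered pair $x,x+w$ of these indices, with $w\in W$, saves one $\beta$-brick.

The union is planar, has at most $Q\ell^2+O(\ell)$ vertices, and admits $\ell^2$ embeddings of $H$. Thus
$$\text{if a tiling exists, then}\quad |\operatorname{Aut}H|\,c(H,\mathcal P)\ge1/Q. \tag{1}$$

### 3.3 Rigidity

Write $m(G)=\operatorname{inj}(H,G)$. Call a triangulation $G$ of the sphere *reduced* if $m(G)\ge1$ and there is no separation of order at most 12, with both sides smaller than $G$, such that every embedding of $H$ lies in one side.

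Start with any planar graph containing $H$. Repeatedly triangulate, split along such separations, and discard sides not containing $H$. This produces reduced graphs $G_1,\dots,G_j$ with
$$\sum(|G_i|-12)\le|G|-12,\qquad \sum m(G_i)\ge m(G). \tag{2}$$

Until §3.6, let $G$ be reduced. Since $H$ is 4-connected, $G$ has no separating triangle. So every triangle of $G$ is a face.

A *brick of $G$* is an embedding of one of our bricks. For an embedding $\phi$ of $H$, let $\phi[x]$ be its restriction to the frame part of cell $x$. We call this a *cell of $G$*.

Each slot of $\phi[x]$ is bounded by a 12-cycle. All solid bricks of $\phi$ lie on one side of this cycle, since they are connected through sides not on it. The closed disc on the other side is the *slot disc*.

**Lemma 9.** Let $\phi,\psi$ be embeddings of $H$ in $G$.

1. Distinct bricks of $G$ share no face. An interior vertex of a brick lies in no other brick.
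2. If a brick in cell $x$ of $\phi$ equals one in cell $y$ of $\psi$, then $\phi[x+z]=\psi[y+z]$ whenever both are defined.
3. A slot disc either is an $\alpha$- or $\beta$-brick, or has no interior vertex.
4. If $|x|<3N$ and the cells $\phi[x],\psi[y]$ own a common vertex, then they are equal.

*Proof.* (1) The triangles of a brick are faces of $G$, so its interior vertices have no additional neighbours. Its ring is therefore a component of the subgraph induced by the vertices of degree at most 5.

The ring determines the brick, including its type and labelling. The hub is adjacent to the whole ring, and the boundary vertices are distinguished by their numbers of ring neighbours. The hub in turn determines the ring. A hub cannot be a boundary vertex of another brick, since all its neighbours have degree at most 5. This proves (1).

(2) By (1), an edge lies in at most two bricks. So agreement on a brick propagates across each side on which both embeddings have another brick. Types determine positions within cells, and the solid squares in any rectangle of cells are connected through their sides.

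(3) Let $C$ bound a slot disc $\Delta$ of $\phi[x]$. Suppose an embedding has bricks on both sides of $C$. Then two of its bricks share a side contained in $C$ and lie on opposite sides of it. By (1), the outer one is a solid brick of $\phi[x]$. By (2), the inner one fills this same slot, and hence equals $\Delta$.

If no such embedding exists, then $\Delta$ has no interior vertex, because $G$ is reduced.

(4) The solid bricks and slot discs of $\phi$ cover all faces around the common vertex. By (1) and (3), every brick of solid type at that vertex belongs to $\phi$. In particular, some brick of $\psi[y]$ does. By (2), $\psi[y]=\phi[x']$ for some $x'$. Ownership in the frame is unique and $\phi$ is injective, so $x'=x$. ∎

Say that $\psi$ has *offset* $v$ from $\phi$ if $\psi[0]=\phi[v]$. By Lemma 9(2), offsets can be negated and added, provided the result has norm at most $3N$. Moreover,
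$$\text{distinct embeddings cannot have an offset }v\text{ with }|v|\le6D. \tag{3}$$
For $v=0$, all bricks would agree. For $v\ne0$, write $v=x-y$ with $x,y\in\{0,\dots,6D\}^2$. The same slot disc would then be a brick of both types $\alpha_x$ and $\alpha_y$.

### 3.4 Counting vertices

By (3), at most one embedding has offset in $S_w$ from $\phi$. Denote it by $\phi_w$ if it exists, and put $\phi_0=\phi$. The partial map $\phi\mapsto\phi_w$ is injective, with inverse $\psi\mapsto\psi_{-w}$.

Call $\phi$ *perfect* if all 24 embeddings $\phi_w$, $w\in W$, exist. Call it *good* if $\phi_w$ exists and is perfect whenever $|w|\le1$, and *bad* otherwise. Let $p$ be the number of imperfect embeddings. At most $9p$ embeddings are bad.

Let $\phi$ be good. For $|w|\le1$, write the offset of $\phi_w$ from $\phi$ as $Nw+y_w$. Then $y_0=0$ and $|y_w|\le D$. By (3),
$$(\phi_w)_{w'-w}=\phi_{w'}\qquad(|w|,|w'|\le1). \tag{4}$$
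So the nine points $y_w$ are distinct, with differences in $U-U$. Lemma 8 gives a pair $(z(\phi),\sigma(\phi))$. Since $y_0=0$, there is a tile $\tau(\phi)$ with $z(\phi)=-\sigma(\phi)u_{\tau(\phi)}$.

Suppose $\psi=\phi_w$ is also good, where $|w|=1$. After translation by $y_w$, its nine points share at least four with those of $\phi$. Uniqueness in Lemma 8 gives
$$\sigma(\psi)=\sigma(\phi),\qquad y_w=z(\phi)-z(\psi)=\sigma(\phi)\bigl(u_{\tau(\psi)}-u_{\tau(\phi)}\bigr). \tag{5}$$

The *territory* of a good $\phi$ consists of the $N^2$ cells
$$\phi[x],\qquad x\in z(\phi)+\{0,\dots,N-1\}^2.$$
By (5), if $|w|=1$ and $\phi_w$ is good, its territory is the translate of this square by exactly $Nw$, in the coordinates of $\phi$.

Distinct good embeddings have disjoint territories. Indeed, if the territories of $\phi$ and $\psi$ share a cell, then $\psi$ has an offset from $\phi$ of norm at most $12D$. This is within $5D$ of some $Nw$ with $|w|\le1$. By (3), $\psi=\phi_w$. The preceding paragraph then forces $w=0$.

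Put $m=m(G)$. By Lemma 9, the following three sets of vertices are disjoint.

- The territories own at least $bN^2(m-9p)$ vertices.
- The $\alpha$-bricks of the embeddings have $am$ interior vertices, since two embeddings sharing one have offset zero.
- The $\beta$-bricks have at least $K(2|S|m-24m+p)$ interior vertices.

To see the last bound, note that a brick of type $\beta_v$ is used by at most one embedding in each of its two roles. If it is used twice, it corresponds to an ordered pair of embeddings with offset $v$. There are at most $24m-p$ such pairs in total.

Adding the three bounds gives
$$|G|\ge Qm+(K-9bN^2)p\ge Qm+13p. \tag{6}$$

### 3.5 Blocks

Call $\phi\mapsto\phi_{e_1}$ an *east step* and $\phi\mapsto\phi_{e_2}$ a *north step*. Let $\phi^x$ be obtained by $x_1$ east steps followed by $x_2$ north steps. If $\phi^x$ exists and is good for all $x\in\{0,\dots,\ell-1\}^2$, call this array an *$\ell$-block*.

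By (4), the two steps commute within a block. By (5), $\sigma$ is constant on the block. Comparing (5) with the definition of $S_{e_i}$ shows that $x\mapsto\tau(\phi^x)$ is a valid tiling of the square if $\sigma=1$. Its point reflection is valid if $\sigma=-1$.

If $\phi$ does not start an $\ell$-block, some $\phi^x$ in that range is bad. Steps are injective, so
$$m>9p\ell^2\quad\Longrightarrow\quad\text{an }\ell\text{-block exists}. \tag{7}$$

**Lemma 10.** If some $\ell$-block has pairwise distinct entries, then at least $\ell$ embeddings are bad.

*Proof.* Regard each cell, together with its slot discs, as a rectangle in the sphere. Distinct cells have disjoint interiors. For their solid bricks this is Lemma 9(1) and (2). A slot disc is a maximal edge-connected set of faces outside bricks of solid type, so it determines its surrounding bricks and its cell. Thus territories are also rectangles with disjoint interiors.

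Suppose fewer than $\ell$ embeddings are bad. From each entry in the right column, take east steps until reaching a bad embedding or returning to the block. By injectivity, these walks terminate at distinct embeddings, and any return is to the left column. So some walk returns through good embeddings.

Join the horizontal midlines of the territories that this walk traverses outside the block. Close the curve by a segment across the block from left to right. Construct a second closed curve similarly, using north steps and a segment from bottom to top.

All embeddings involved induce the same orientation of the sphere, since consecutive ones share bricks. The curves cross once in the block and once at the centre of each outside territory visited by both. All these crossings have the same sign. But two closed curves on the sphere have algebraic intersection number zero, a contradiction. ∎

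The case $\ell=1$ shows that some embedding is bad, so $p\ge1$. By (6),
$$\delta(G):=|G|-12-Q\,m(G)\ge p\ge1. \tag{8}$$

### 3.6 Proof of Theorem 3

If no tiling exists, then by compactness some $\ell\times\ell$ square cannot be tiled. Equations (7) and (8) then give $\delta(G)\ge m(G)/(9\ell^2)$ for every reduced $G$. Using (2), every planar graph satisfies
$$m(G)\le |G|/(Q+\eta), \tag{9}$$
where we may always take $\eta=0$, and may take $\eta=1/(9\ell^2)$ if there is no tiling.

Now let $\mathcal G$ be the class of graphs on a fixed surface, and let $(G',Z)$ be a template. A component $C$ of $G'-Z$ has at most two neighbours, since otherwise the blow-ups have $K_{3,q}$ minors for all $q$. The graph induced by $C$ and its neighbours is planar, because Euler genus is superadditive under gluing along at most two vertices ([19]; see [13, §3]).

Since $H$ is 4-connected, every embedding meeting $C$ lies in that planar graph. If there is such an embedding, (2), (7) and (8) give (9) with 12 vertices to spare. Hence at most $|C|/(Q+\eta)$ embeddings meet $C$, and
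$$m(G')\le |Z|^{|H|}+|G'|/(Q+\eta).$$

In Theorem 2, let $|G'|\to\infty$ and then $\varepsilon\to0$. Together with (1), this shows that
$$c(H,\mathcal G)\le\frac1{Q\,|\operatorname{Aut}H|},$$
with equality if and only if a tiling exists. Both $H$ and this rational are computable from the tile set. This proves (a).

For (b), use an aperiodic tile set. For every $\ell$ there is $\ell'\ge\ell$ such that the initial $\ell$-block of any $\ell'$-block has distinct entries. Indeed, $\phi^x=\phi^y$ implies $\phi^{x+z}=\phi^{y+z}$ for $z\in\{0,\dots,\ell'-\ell\}^2$. If this happened with $x\ne y$ for arbitrarily large $\ell'$, compactness would give a tiling with a nonzero period.

Fix an integer $C\ge1$ and take $\ell=9C+1$. By Lemma 10, (7) and (8), a reduced graph with $\delta(G)\le C$ has $m(G)\le9C\ell'^2$.

For any planar $G$ containing $H$ with $\delta(G)\le C$, the graphs in (2) satisfy $\sum\delta(G_i)\le C$. By (8) there are at most $C$ of them. Hence $m(G)$ is bounded in terms of $C$, and therefore so is $|G|$. This proves (b). ∎

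## 4. Proof of Theorem 4

### 4.1 Classes excluding a star forest

For some $s$, the class $\mathcal G$ excludes the union of $s$ disjoint copies of $K_{1,s}$. Excluding a forest as a minor bounds treewidth [21].

Take a maximal family of disjoint $K_{1,s}$ subgraphs of $G\in\mathcal G$. It has fewer than $s$ members. So every sufficiently large $G\in\mathcal G$ has an ordered set $Z$ of exactly $s(s+1)$ vertices such that $G-Z$ has maximum degree less than $s$. We treat each of the finitely many labelled graphs $G[Z]$ separately.

Let $h=\max|H_i|$. Colour each vertex of $G-Z$ by its neighbourhood in $Z$. Let $y$ be the vector counting these vertices by the isomorphism type of their coloured rooted ball of radius $h$ in $G-Z$.

Then $\hom(H_i,G)$ is a computable polynomial in $y$. To see this, first choose which vertices of $H_i$ map to $Z$, and their images. The remaining components map independently, and the number of choices for each is linear in $y$.

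We use Courcelle's semilinearity theorem [3, Chapter 7]. For a monadic second-order formula $\theta(X_1,\dots,X_j)$, the vectors $(|X_1|,\dots,|X_j|)$ arising from satisfying assignments in graphs of treewidth at most a given bound form a computable finite union of sets
$$\{y_0+x_1y_1+\dots+x_ly_l:x\in\mathbb N^l\},$$
where the vectors are nonnegative and integral, and $y_1,\dots,y_l\ne0$.

Membership in $\mathcal G$ is expressible by (F2), as are the choice of $Z$ and the ball types. So our vectors $y$ form such a union.

Sets with $l=0$ are irrelevant asymptotically. On each other set,
$$|G|=\nu_0+\sum_j\nu_jx_j,\qquad \hom(H_i,G)=P_i(x),$$
where $\nu_1,\dots,\nu_l>0$ and $P_i$ is a computable polynomial. Since $P_i(x)=O(|G|^{\kappa(H_i)})$ on $\mathbb N^l$, its degree is at most $\kappa(H_i)$. Let $P_i^*$ be its homogeneous part of that degree.

The limit points of the normalised counts on this set are exactly
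$$\Bigl\{(P_1^*(\xi),\dots,P_r^*(\xi)):\ \xi\ge0,\ \sum_j\nu_j\xi_j=1\Bigr\}.$$
Nonnegativity of $\Phi$ on these finitely many semialgebraic sets is decidable by Tarski's decision procedure for the real field.

### 4.2 Classes containing all star forests

By Matiyasevich's theorem [18], it is undecidable whether $f\in\mathbb Z[y_1,\dots,y_r]$ is nonnegative on $\mathbb N^r$: apply it to the square of a polynomial minus one. We may assume $f(0)\ge0$.

Let $A=\{0,\frac12,2,3,\dots,r+1\}$. Let $\lambda_j$ be the Lagrange polynomial equal to 1 at $j+1$ and to 0 elsewhere on $A$. Put $L_j=3\lambda_j^2-2\lambda_j^3$, and let $\chi_j(u)$ be the indicator of $|u-j-1|<1/4$.

The difference $L_j-\chi_j$ vanishes to second order at each point of $A$. We can therefore compute an integer $C$ such that, for all $j$ and all real $u$,
$$|L_j(u)-\chi_j(u)|\le\Omega(u):=C(1+u^2)^C\prod_{a\in A}(u-a)^2.$$

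For a finite sequence $x$ of nonnegative reals, put
$$y_j=\sum_iL_j(x_i),\qquad n_j=\sum_i\chi_j(x_i),\qquad P=\sum_i\Omega(x_i).$$
Then $n_j\in\mathbb N$ and $|y_j-n_j|\le P$. By the mean value theorem, a computable $M$ satisfies
$$F(x):=f(y)+MP\Bigl(1+P+\sum_jy_j^2\Bigr)^{\deg f}\ \ge\ f(n_1,\dots,n_r).$$
Since $u^2$ divides $L_j$ and $\Omega$, the function $F$ is a polynomial in the power sums $p_j=\sum_ix_i^j$ with $j\ge2$.

If $f\ge0$ on $\mathbb N^r$, then $F\ge0$ always. Conversely, suppose $f(n_1,\dots,n_r)<0$. Take $n_j$ entries equal to $j+1$, and $8\sum_jn_jj(j+1)^2$ entries equal to $\frac12$. This sequence has $P=0$, $F<0$ and $p_2=p_3>0$.

Choose an integer $E$ larger than the degree of $F$ in $x$, and set
$$\Psi(x)=p_3^E\,F\bigl((p_2/p_3)x\bigr).$$
This is a rational linear combination of products $p_{j_1}\cdots p_{j_l}$ with all $j_i\ge2$ and $\sum j_i=3E$. It is nonnegative on all nonnegative sequences if and only if $f\ge0$ on $\mathbb N^r$.

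On the degree sequence of $G$, such a product equals
$$\hom(K_{1,j_1}\sqcup\dots\sqcup K_{1,j_l},G).$$
Its exponent $\kappa$ is $3E$, because graphs in $\mathcal G$ have $O(|G|)$ edges and $\mathcal G$ contains all stars. Thus $\Psi\ge0$ is a linear homomorphism inequality whose terms have a common normalisation.

If $f\ge0$ on $\mathbb N^r$, this inequality holds for every graph. Otherwise, take the sequence $x$ constructed above and the star forest whose $i$th star has $2qx_i$ leaves. It has $\Theta(q)$ vertices, and its degree power sums are $(2q)^jp_j(x)+O(q)$. Hence $\Psi/|G|^{3E}$ tends to a negative limit as $q\to\infty$. Both exact and asymptotic validity are therefore undecidable. ∎

**Remark.** We do not classify exact validity in classes excluding a star forest. Already for graphs of maximum degree at most one, that problem contains Hilbert's tenth problem over $\mathbb N$ in two variables, namely the numbers of edges and of isolated vertices.
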